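\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPP}{\mathsf{KP}(\mathcal P)}
\newcommand{\CZFR}{\mathsf{CZFR}}
\newcommand{\KPR}{\mathsf{KPR}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\nn}{\lnot\lnot}
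\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{The strength of Reinhardt embeddings over constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E70; Secondary 03E55, 03F25}

\begin{document}

\begin{abstract}
We locate Reinhardt sets over $\CZF$, with neither Full Separation nor Power Set, in the classical large cardinal hierarchy. If elementarity is required for $\Sigma$-formulas, then $\CZF$ with a Reinhardt set is equiconsistent with classical power Kripke--Platek set theory with a Reinhardt embedding. It lies strictly between two rank-into-rank axioms over $\ZF$: it proves the consistency of a non-trivial $j\colon V_{\lambda+\lambda}\to V_{\lambda+\lambda}$, and its own consistency follows from a non-trivial $j\colon V_{\lambda^+}\to V_{\lambda^+}$. For the full elementarity scheme of Jeon and Matthews, the same lower bound holds and a rank Berkeley cardinal is an upper bound. The previous bounds for that theory were the Wholeness Axiom and $\ZF$ with a Reinhardt cardinal.
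\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kunen \cite{Kunen} used the Axiom of Choice to show that there is no non-trivial elementary embedding $j\colon V\to V$. Such \emph{Reinhardt embeddings} have since been studied over theories in which his proof is unavailable. Over $\ZF$, their local versions form a hierarchy which passes $\mathsf I_0$ almost at once. Schlutzenberg \cite{SchI0} proved that an embedding $V_{\lambda+2}\to V_{\lambda+2}$ is consistent relative to $\ZFC+\mathsf I_0$. Goldberg \cite{Goldberg} proved that, under $\mathsf{DC}$, an embedding $V_{\lambda+3}\to V_{\lambda+3}$ implies the consistency of $\ZFC+\mathsf I_0$. Much higher up is a \emph{rank Berkeley cardinal}: a cardinal $\lambda$ such that, whenever $\alpha<\lambda<\eta$, some elementary $j\colon V_\eta\to V_\eta$ has $\alpha<\crit j<\lambda$. Its existence is a first-order consequence of a Reinhardt cardinal \cite{GS}.\footnote{A refutation of Reinhardt cardinals in $\ZF$ is announced in the preprint \cite{McCallum}. Our results are relative and do not depend on its status.}

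One can also give up classical logic. Over $\mathsf{IZF}$, large cardinal axioms keep their classical strength \cite{FS}. The predicative theory $\CZF$ is a different matter. It is only as strong as $\KP$, and its analogues of small large cardinals remain below second-order arithmetic. Ziegler \cite{Ziegler} developed elementary embeddings over $\CZF$, and Jeon and Matthews showed that they are far stronger.

\begin{theorem}[Jeon--Matthews \cite{JM}]
$\CZF$ with a critical set proves the consistency of $\ZFC+\mathsf{BTEE}$. $\CZF$ with a Reinhardt set proves the consistency of $\ZF$ with the Wholeness Axiom.
\end{theorem}

The first of these bounds is below $0^\sharp$ and the second is below $\mathsf I_3$. With Full Separation one can also interpret $\ZF^-$ with a cofinal Reinhardt embedding \cite{Jeon1}, but that theory was later shown to be consistent relative to $\mathsf I_0$ \cite{Jeon2}. Jeon and Matthews ask for better lower bounds, and for any non-trivial upper bound at all. They observe that the known interpretations of $\CZF$ seem unable to realize the implication from $\varphi(j(x))$ to $\varphi(x)$.

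\subsection*{Main results}
Let $\CZFR$ be their theory, $\CZF$ with a Reinhardt set. Let $\CZFR_\Sigma$ be the same theory with elementarity required only for $\Sigma$-formulas. Over $\ZF$ the two formulations are equivalent, and the second is the usual one. Let $\KPR$ be classical power Kripke--Platek set theory with a $\Sigma$-elementary Reinhardt embedding. Below, all embeddings are elementary and have critical point less than the cardinal $\lambda$.

\begin{thmA}\leavevmode
\begin{enumerate}
\item (Theorem \ref{thm:equi}) $\CZFR_\Sigma$ and $\KPR$ prove the same $\Pi^0_1$ sentences, and so are equiconsistent.
\item (Corollary \ref{cor:lower}) $\CZFR_\Sigma$ proves the consistency of $\ZF$ with an embedding $V_{\lambda+\lambda}\to V_{\lambda+\lambda}$.
\item (Theorem \ref{thm:plus}) $\ZF$ with an embedding $V_{\lambda^+}\to V_{\lambda^+}$ proves the consistency of $\CZFR_\Sigma$.
\end{enumerate}
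\end{thmA}

So this constructive Reinhardt axiom is well past the point where Kunen's theorem applies, and yet strictly weaker than its classical counterpart. For the theories exactly as defined in \cite{JM}, we obtain the following answers to both questions.

\begin{thmB}\leavevmode
\begin{enumerate}
\item (Corollaries \ref{cor:lower} and \ref{cor:critical}) $\CZFR$ proves the consistency of $\ZF$ with an embedding $V_{\lambda+\lambda}\to V_{\lambda+\lambda}$. $\CZF$ with a critical set proves the consistency of Zermelo set theory with a measurable cardinal.
\item (Theorem \ref{thm:RB}) If $\ZF$ with a rank Berkeley cardinal is consistent, then so is $\CZFR$.
\end{enumerate}
\end{thmB}

We do not close the gap in Theorem B: the exact strength of the full elementarity scheme remains open.

The main difficulty for the lower bounds is that the truth values of $\CZF$ need not form a set. We show that a critical point gives every definable operator on sets of truth values a closed set. We then use a functional interpretation to extract from any proof an operator listing the truth values that the proof needs. A set closed under this operator can take the place of $\PP(1)$. For the upper bounds, we witness quantifiers by bounds alone, so that $j$ never has to be inverted on witnesses.

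Our interpretation combines features of the bounded functional interpretation \cite{FO}, the Herbrandized interpretation \cite{BBS}, and the interpretations of set theories and inductive definitions in \cite{Burr1,Burr2,AT}. Rathjen \cite{RathjenP} proved that $\CZF$ with Power Set has the strength of $\KPP$. Theorem A shows that in the presence of the embedding, Power Set need not be assumed.

\subsection*{The structure of the paper}
Section \ref{sec:prelim} introduces the theories and the functionals. Section \ref{sec:closed} proves the closure theorem, and Section \ref{sec:FI} develops the interpretation. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and the upper bounds. We list open problems in Section \ref{sec:q}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The theories}
We follow \cite{JM} for $\CZF$, $\IKP$, $\Sigma$-formulas and inaccessible sets. All our theories have Infinity, and Set Induction for all formulas. We use $\Sigma$-Collection, $\Sigma$-reflection and $\Sigma$-recursion in $\IKP$ without comment; see \cite{AR}. The theory $\KPP$ is classical $\KP$ with a function symbol $\PP$ for the power set, which may occur in $\Delta_0$-Separation and $\Delta_0$-Collection.

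A subscript $j$ means that we add a unary function symbol $j$ and allow it in all axiom schemes. Bounded formulas may contain function symbols. \emph{Elementarity} is the scheme $\varphi(\vec x)\leftrightarrow\varphi(j(\vec x))$, where $\varphi$ is always in the language $\{\in\}$. A \emph{critical point} is a transitive set $K$ which is fixed pointwise by $j$ and belongs to $j(K)$.

\begin{definition}
$\CZFR$ is $\CZF_j$ with elementarity for all formulas and an inaccessible critical point. $\CZFR_\Sigma$ is the subtheory with elementarity for $\Sigma$-formulas only. $\KPR$ is $\KPP_j$ with elementarity for $\Sigma$-formulas and the axiom $\exists x\,(j(x)\ne x)$.
\end{definition}

We place the last two theories between a weak constructive theory and a strong semi-classical one.

\begin{definition}
$\B$ is $\IKP$ in the language with function symbols $j$ and $\exp$, together with the following axioms: $\exp(x,y)$ is the set of functions from $x$ to $y$, and $j$ is $\Delta_0$-elementary and has a critical point. $\B^+$ is $\B$ together with
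\begin{equation}\tag{E}
\text{if $h$ is a function from $j(x)$ to $j(y)$, then }\nn\,h\in j(\exp(x,y)).
\end{equation}

$\Sm$ is $\CZF_j$ with Power Set, excluded middle for bounded formulas, $\Delta_0$-elementarity, the axiom $\exists x\,(j(x)\neq x)$, and Markov's principle for all formulas:
\begin{equation}\tag{$\MP$}
\forall y\,(\varphi\lor\lnot\varphi)\land\nn\exists y\,\varphi\to\exists y\,\varphi .
\end{equation}
$\Sm^+$ is $\Sm$ together with
\begin{equation}\tag{C}
y\subseteq j(x)\to\exists z\,(y\in j(z)).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:incl}\leavevmode
\begin{enumerate}
\item $\B^+$ is contained in a definitional extension of $\CZFR_\Sigma$, and in one of $\KPR$.
\item $\Sm^+$ proves every axiom of $\CZFR_\Sigma$, without using $\MP$.
\item $\Sm$ proves the negative translation of $\KPP_j$ with a non-trivial $\Delta_0$-elementary $j$, and $\Sm^+$ proves that of $\KPR$.
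\end{enumerate}
\end{lemma}

\begin{proof}
Recall that Bounded Separation in $\CZF$ extends to provably total function symbols \cite{AR}, and that Separation and Collection in $\KPP$ extend to $\Sigma$-definable ones.

(1) Both theories prove Exponentiation. In $\KPR$, the usual argument on ranks gives a least moved ordinal, and this is a critical point. For (E), suppose $h\notin j(\exp(x,y))$. Then the $\Sigma$-formula `some function from $x$ to $y$ is not in $z$' holds of the $j$-images of $x$, $y$ and $\exp(x,y)$. Hence it holds of these sets themselves, which is absurd.

(2) First, $\forall y\exists z\,(y\in j(z))$ by Set Induction. Indeed, the inductive hypothesis and Collection give $b$ with $y\subseteq j(\bigcup b)$, and (C) applies. Now let $\varphi$ be a $\Sigma$-formula. By reflection, $\varphi(\vec x)$ is equivalent to $\exists a\,\varphi^a(\vec x)$, where the bounded formula $\varphi^a$ persists when $a$ grows. Every $a$ is a subset of some $j(b)$, so $\Sigma$-elementarity follows from $\Delta_0$-elementarity. In particular $j(\PP(x))=\PP(j(x))$, as bounded formulas are decidable.

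Formulas which are bounded in the language with $\PP$ define sets, so they are decidable too. Thus we may reason classically inside any $V_\alpha$. Let $\kappa$ be the least moved ordinal. As usual, $\kappa>\omega$ and $V_\kappa$ is fixed pointwise. Any function from an element of $V_\kappa$ to $\kappa$ is fixed by $j$, and so is bounded. Hence $V_\kappa$ is an inaccessible critical point.

(3) A formula which is bounded in the language with $\PP$ is decidable, so it is equivalent to its translation. The translation of $\Delta_0$-Collection follows from $\MP$ and Collection, and that of Set Induction is an instance of Set Induction. The other axioms of $\KPP_j$ are immediate. Finally, the translation of (C) follows from (C), and the derivation of $\Sigma$-elementarity in (2) goes through in $\KPP_j$.
\end{proof}

\subsection{Set recursion and finite types}\label{sec:rec}
We use Normann's set recursion \cite{Normann}; see \cite{RathjenE} for its development in $\IKP$. Fix a finite list $\mathcal O$ of total $\Sigma$-definable operations which includes $\varnothing$, $\omega$, unordered and ordered pairing, and the projections. \emph{Terms} are built from variables by the operations in $\mathcal O$, application $st$, abstraction $\boldsymbol\lambda x.t$, and indexed union $\bigcup_{x\in s}t$.

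Terms are evaluated by value. The value of an abstraction is the pair of its G\"odel number and the values of its free variables. To apply such a pair, we evaluate its body. We code a computation by a set whose subcomputations lie in its transitive closure, so that evaluation is a $\Sigma$-relation. Values are unique, by induction on computations. By $\Sigma$-Collection, an indexed union has a value as soon as its index set and all its instances do. Self-application provides recursive definitions.

Each of the following \emph{types} denotes a class.
\begin{itemize}
\item $1$ denotes $\{\varnothing\}$, and the type $\bb$ of \emph{bounds} denotes $V$.
\item $\sigma\times\tau$ consists of pairs, and $\sigma^*$ consists of all sets of objects of type $\sigma$.
\item $\sigma\to\tau$ consists of all $f$ such that $fx$ is defined and of type $\tau$ for every $x$ of type $\sigma$.
\end{itemize}
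Each type has a preorder $\sqsubseteq$ and set-indexed joins $\bigsqcup$. They are inclusion and union at $1$, $\bb$ and $\sigma^*$, and are defined componentwise at products and pointwise at function types. Joins are given by terms. The empty join is an object $0$ of the given type.

\section{Closed sets of truth values}\label{sec:closed}

A \emph{truth value} is a subset of $1$. We write $\tv{P}$ for $\{0\mid P\}$ when this is a set. The next observation is due to Ziegler \cite{Ziegler}.

\begin{lemma}[$\B$]\label{lem:fix}
If $T$ is a set of truth values, then $j(T)=T$.
\end{lemma}

\begin{proof}
We have $j(0)=0$ and $j(1)=1$. If $p\subseteq1$, then $j(p)\subseteq1$ and $0\in p\leftrightarrow0\in j(p)$, so $j(p)=p$. Both $T$ and $j(T)$ consist of truth values, and $p\in T\leftrightarrow j(p)\in j(T)$.
\end{proof}

\begin{theorem}[$\B$]\label{thm:closed}
Let $\Gamma$ be a $\Sigma$-definable class function, possibly involving $j$ and parameters, which takes sets of truth values to sets of truth values. Then there is a set $T$ of truth values with $\Gamma(T)\subseteq T$.
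\end{theorem}

We do not assume that $\Gamma$ is monotone.

\begin{proof}
Define $T_a=\bigcup_{b\in a}\Gamma(T_b)$ by recursion. Let $K$ be a critical point, and define functions on $K$ by $f(b)=\Gamma(T_b)$ and $g(b)=T_b$. The bounded statement
\[
\forall b\in K\ \Bigl(g(b)=\bigcup_{c\in b}f(c)\Bigr)
\]
also holds of $j(K)$, $j(f)$ and $j(g)$. For $c\in K$, Lemma \ref{lem:fix} gives $j(f)(c)=j(f(c))=f(c)$. Since $K\in j(K)$, it follows that $j(g)(K)=\bigcup\ran f$. By Lemma \ref{lem:fix} again,
\[
j(f)(K)\subseteq\bigcup\ran j(f)=j\Bigl(\bigcup\ran f\Bigr)=\bigcup\ran f=j(g)(K).
\]
So some $b\in j(K)$ satisfies $j(f)(b)\subseteq j(g)(b)$. By $\Delta_0$-elementarity, some $b\in K$ satisfies $f(b)\subseteq g(b)$. Take $T=T_b$.
\end{proof}

Our substitute for the power set is
\[
\Pow_T(x)=\bigl\{\{u\in x\mid 0\in h(u)\}\bigm| h\in\exp(x,T)\bigr\}.
\]
It contains each subset $y\subseteq x$ such that $\tv{u\in y}\in T$ for all $u\in x$.

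\section{A functional interpretation}\label{sec:FI}

We work in $\B$, and put $j$ and $(T,x)\mapsto\Pow_T(x)$ into $\mathcal O$. The formulas being interpreted are those of the language $\{\in,j\}$.

\subsection{Bounded formulas}
In the style of Friedman \cite{Friedman}, define by recursion
\begin{align*}
x\approx y&\iff\forall u\in x\,\nn\exists v\in y\,(u\approx v)\ \land\ \forall v\in y\,\nn\exists u\in x\,(u\approx v),\\
x\eps y&\iff\nn\exists v\in y\,(x\approx v).
\end{align*}
By Set Induction, $\approx$ is an equivalence relation, $\varepsilon$ respects it, and $x\eps x$ never holds. For bounded $\theta$, let $\theta^*$ result from replacing atomic $=$ and $\in$ by $\approx$ and $\varepsilon$, and putting $\nn$ before each $\lor$ and $\exists$. The quantifiers of $\theta^*$ still range over actual elements. Thus $\theta^*$ is \emph{stable}: it follows from its double negation.

The restriction of $\approx$ to a transitive set $A$ is a set, characterized by a bounded formula. So $j$ maps it to the restriction of $\approx$ to $j(A)$. It follows that
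\begin{equation}\label{eq:elem}
\theta^*(\vec x)\leftrightarrow\theta^*(j(\vec x))\qquad\text{for bounded $\theta$ without $j$.}
\end{equation}
In particular, $j$ respects $\approx$.

\subsection{Witnesses and challenges}
We assign to each formula $\chi$ a type $W_\chi$ of \emph{witnesses}, a type $C_\chi$ of \emph{challenges}, and a \emph{matrix} $|\chi|^u_c$. We count $\top$ and $\bot$ as atomic. For atomic $\chi$, both types are $1$ and the matrix is $\chi^*$. The remaining clauses are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{llll}
\chi&W_\chi&C_\chi&\text{matrix}\\\hline
\varphi\land\psi&W_\varphi\times W_\psi&C_\varphi\times C_\psi&|\chi|^{u,v}_{c,d}\equiv|\varphi|^u_c\land|\psi|^v_d\\
\varphi\lor\psi&W_\varphi\times W_\psi&C_\varphi\times C_\psi&|\chi|^{u,v}_{c,d}\equiv\nn(|\varphi|^u_c\lor|\psi|^v_d)\\
\varphi\to\psi&(W_\varphi\to W_\psi)\times(W_\varphi\times C_\psi\to C_\varphi)&(W_\varphi\times C_\psi)^*&|\chi|^{f,g}_e\equiv\forall\la u,d\ra\in e\,(|\varphi|^u_{g(u,d)}\to|\psi|^{fu}_d)\\
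\forall y\in t\,\varphi&W_\varphi&C_\varphi&|\chi|^u_c\equiv\forall y\in t\,|\varphi|^u_c\\
\exists y\in t\,\varphi&W_\varphi&C_\varphi&|\chi|^u_c\equiv\nn\exists y\in t\,|\varphi|^u_c\\
\forall y\,\varphi&\bb\to W_\varphi&(\bb\times C_\varphi)^*&|\chi|^f_e\equiv\forall\la b,c\ra\in e\,\forall y\in b\,|\varphi|^{fb}_c\\
\exists y\,\varphi&\bb\times W_\varphi&C_\varphi&|\chi|^{b,u}_c\equiv\nn\exists y\in b\,|\varphi|^u_c
\end{array}
\]

\begin{lemma}[$\B$]\label{lem:matrix}
Let all witnesses and challenges have the appropriate types.
\begin{enumerate}
\item $|\varphi|^u_c(\vec x)$ is stable, and is invariant under $\approx$ in $\vec x$. Its truth value is a set, given by a $\Sigma$-definable function of $u$, $c$ and $\vec x$.
\item If $u\sqsubseteq u'$ and $c'\sqsubseteq c$, then $|\varphi|^u_c$ implies $|\varphi|^{u'}_{c'}$.
\item For bounded $\theta$, there are closed terms $u_\theta$ and $c_\theta$ such that $\theta^*\to|\theta|^{u_\theta}_c$ and $|\theta|^u_{c_\theta}\to\theta^*$ for all $u$ and $c$.
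\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on formulas. In (1), every quantifier in a matrix ranges over a set, so $\Sigma$-Replacement and Bounded Separation give the truth value. In (2), the only case to note is implication. If $f\sqsubseteq f'$ and $g\sqsubseteq g'$, then
\[
|\varphi|^u_{g'(u,d)}\ \Longrightarrow\ |\varphi|^u_{g(u,d)}\ \Longrightarrow\ |\psi|^{fu}_d\ \Longrightarrow\ |\psi|^{f'u}_d .
\]
In (3), use pairs for $\land$ and $\lor$, and keep the terms for bounded quantifiers. For $\varphi\to\psi$, take the pair of constant functions with values $u_\psi$ and $c_\varphi$, and the challenge $\{\la u_\varphi,c_\psi\ra\}$.
\end{proof}

In the next definition, $f$, $g$ and $D$ may depend on a set $T$ of truth values and on a critical point $K$. We suppress these parameters.

\begin{definition}
A sequent $\varphi\vdash\psi$ with free variables $\vec x$ is \emph{valid} if there are terms $f,g$ and a $\Sigma$-definable function $D$ such that $\B$ proves the following for all $T$. The terms $f$ and $g$ have types $\bb\times W_\varphi\to W_\psi$ and $\bb\times W_\varphi\times C_\psi\to C_\varphi$. For all $a,u,d$ of the appropriate types, $D(a,u,d)$ is a set of truth values, and
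\[
D(a,u,d)\subseteq T\ \to\ \forall\vec x\in a\,\bigl(|\varphi|^u_{g(a,u,d)}\to|\psi|^{f(a,u)}_d\bigr).
\]
We call $f$ the \emph{witness}, $g$ the \emph{response}, and $D$ the \emph{demand}. A formula $\psi$ is valid if $\top\vdash\psi$ is. Validity over $\B^+$ is defined in the same way.
\end{definition}

\subsection{Soundness}

\begin{lemma}\label{lem:logic}
Validity is closed under intuitionistic logic with equality, and $\MP$ is valid.
\end{lemma}

\begin{proof}
In each rule, the new demand is the union of the demands of the premises, taken over the set of arguments at which we use them. We use Lemma \ref{lem:matrix} throughout.

\emph{Propositional axioms.} For $\varphi\vdash\varphi$, $\bot\vdash\varphi$, $\varphi\vdash\top$, the projections from $\land$ and the injections into $\lor$, pass on the given data and fill the other places with $0$.

\emph{Cut.} From $f,g$ for $\varphi\vdash\psi$ and $f',g'$ for $\psi\vdash\chi$, take the witness $f'(a,f(a,u))$ and the response $g(a,u,g'(a,f(a,u),d))$. If some variables disappear, first add $\varnothing$ to $a$ and give them that value.

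\emph{Conjunction and disjunction.} To infer $\chi\vdash\varphi\land\psi$, pair the witnesses and join the responses. To infer $\varphi\lor\psi\vdash\chi$, join the witnesses, pair the responses, and use stability.

\emph{Implication.} Suppose that $f$ and $\la g_1,g_2\ra$ validate $\varphi\land\psi\vdash\chi$. For $\varphi\vdash\psi\to\chi$, take the witness and response
\[
\bigl\la\boldsymbol\lambda v.f(a,\la u,v\ra),\ \boldsymbol\lambda\la v,d\ra.g_2(a,\la u,v\ra,d)\bigr\ra,
\qquad
\bigsqcup_{\la v,d\ra\in e}g_1(a,\la u,v\ra,d).
\]
For the converse rule, apply the witness for $\psi\to\chi$ to $v$, and challenge it with $\{\la v,d\ra\}$.

\emph{Quantifiers.} Suppose that $f,g$ validate $\varphi\vdash\psi$. For $\varphi\vdash\forall y\,\psi$, take $\boldsymbol\lambda b.f(a\cup b,u)$ and $\bigsqcup_{\la b,d\ra\in e}g(a\cup b,u,d)$. For $\exists y\,\varphi\vdash\psi$, given $\la b,u\ra$, take $f(a\cup b,u)$ and $g(a\cup b,u,d)$. Every term $t$ of the language has the form $j^n(x)$, and $x\in a$ implies $t\in j^n(a)$. So for $\forall y\,\psi\vdash\psi(t)$, take $u(j^n(a))$ and $\{\la j^n(a),d\ra\}$. For $\psi(t)\vdash\exists y\,\psi$, take $\la j^n(a),u\ra$ and $d$.

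\emph{Bounded quantifiers.} We must check that they are equivalent to their usual expansions. Every element of $t$ lies in $b=\bigcup j^n(a)$. To pass from $\forall y\in t\,\varphi$ to $\forall y\,(y\in t\to\varphi)$, use the given witness for every bound, and respond with the join of all the challenges to $\varphi$ that occur. This works by stability and invariance, since $y\eps t$ means that $y$ is not not equivalent to an element of $t$. In the other direction, instantiate the witness at $b$ and respond to $d$ with $\{\la b,\{\la\varnothing,d\ra\}\ra\}$. For $\exists$, insert the bound $b$ in one direction. In the other, discard the bound and use invariance.

\emph{Equality.} It suffices to have the equality axioms for $\in$ and $j$. These are bounded formulas whose $*$-translations hold.

\emph{Markov's principle.} Omitting components of type $1$, a witness for $\lnot\varphi$ is a function $h\colon W_\varphi\to C_\varphi$. A challenge is a set $e$ of witnesses for $\varphi$, and the matrix is $\forall v\in e\,\lnot|\varphi|^v_{hv}$. Let $b\mapsto\la u_b,h_b\ra$ be the given witness for $\forall y\,(\varphi\lor\lnot\varphi)$, and let $N$ be the one for $\nn\exists y\,\varphi$. Put $h(b,v)=h_bv$ and $s=Nh$. Challenging $N$ with $\{h\}$ yields
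\[
\nn\exists\la b,v\ra\in s\ \exists y\in b\ |\varphi|^v_{h_bv}.
\]
Given $c$, challenge the first witness with $\{\la b,\la c,\{v\}\ra\ra\mid\la b,v\ra\in s\}$. This yields $\nn(|\varphi|^{u_b}_c\lor\lnot|\varphi|^v_{h_bv})$ for all $\la b,v\ra\in s$ and $y\in b$. So $\bigsqcup_{\la b,v\ra\in s}\la b,u_b\ra$ is a witness for $\exists y\,\varphi$, and it does not depend on $c$.
\end{proof}

\begin{lemma}\label{lem:axioms}
Every axiom of $\Sm$ is valid, and \textup{(C)} is valid over $\B^+$.
\end{lemma}

\begin{proof}
The demand is empty unless we specify one. By Lemma \ref{lem:matrix}(3), we may treat a bounded subformula $\theta$ as though its matrix were $\theta^*$.

\emph{Bounded axioms.} Extensionality in bounded form, bounded excluded middle and $\Delta_0$-elementarity have true $*$-translations. For the last, use \eqref{eq:elem}.

\emph{Pairing, Union, Infinity and non-triviality.} Use the bounds
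\[
\{\{x,y\}\mid x,y\in a\},\qquad\{\textstyle\bigcup x\mid x\in a\},\qquad\{\omega\},\qquad\{K\}.
\]
Note that $j(K)\approx K$ would give $K\eps K$.

\emph{Bounded Separation.} Use the bound $\bigcup_{x\in a}\Pow_T(x)$, and demand $\tv{\theta^*(u,\vec p)}$ for all $u\in\bigcup a$ and $\vec p\in a$. Then $\{u\in x\mid\theta^*(u,\vec p)\}$ lies in the bound.

\emph{Power Set.} It suffices to validate $\exists z\forall y\,(y\subseteq x\to y\in z)$. Use the bound $\{\Pow_T(x)\mid x\in a\}$. For each bound $b$ in the challenge, demand $\tv{u\eps y}$ for all $u\in\bigcup a$ and $y\in b$. Then $y'=\{u\in x\mid u\eps y\}$ belongs to $\Pow_T(x)$, and $(y\subseteq x)^*$ implies $y\approx y'$. So $z=\Pow_T(x)$ works. Subset Collection follows from Power Set and Strong Collection.

\emph{Axiom} (C). Use the same bound, and demand $\tv{u\eps y}$ for all $x,y\in a$ and $u\in j(x)$. As before, $(y\subseteq j(x))^*$ implies that $y$ is equivalent to $y'=\{u\in j(x)\mid u\eps y\}$. The characteristic function of $y'$ maps $j(x)$ into $T=j(T)$, so by (E) it is not not in $j(\exp(x,T))$. The statement that each $h\in\exp(x,T)$ determines an element of $\Pow_T(x)$ is bounded in these sets, and so is preserved by $j$. Hence $\nn\,y'\in j(\Pow_T(x))$, and therefore $y\eps j(\Pow_T(x))$.

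\emph{Strong Collection.} We validate
\[
\forall x\in z\,\exists y\,\varphi\ \vdash\ \exists w\,(\forall x\in z\,\exists y\in w\,\varphi\ \land\ \forall y\in w\,\exists x\in z\,\varphi).
\]
Given $\la b,u\ra$, take the witness $\la\Pow_T(b),\la u,u\ra\ra$. Respond to $\la c_1,c_2\ra$ with $c=c_1\sqcup c_2$. Demand the values $\tv{\nn\exists x\in z\,|\varphi|^u_c}$ for all $y\in b$ and all values in $a$ of $z$ and the parameters. Then
\[
w=\{y\in b\mid\nn\exists x\in z\,|\varphi|^u_c\}
\]
belongs to $\Pow_T(b)$. The matrix of the hypothesis is $\forall x\in z\,\nn\exists y\in b\,|\varphi|^u_c$, so $w$ satisfies both conjuncts. The set $w$ depends on the challenge, but its bound does not.

\emph{Set Induction.} Let $p$ be a witness for $\pi\equiv\forall y\,(\forall z\in y\,\varphi(z)\to\varphi(y))$, and write $p\{y\}=\la f_y,g_y\ra$. Define recursively
\[
S(y)=\bigsqcup_{z\in y}f_z(S(z)),\qquad
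E(y,c)=\bigl\{\la\{y\},\{\la S(y),c\ra\}\ra\bigr\}\cup\bigcup_{z\in y}E\bigl(z,g_y(S(y),c)\bigr).
\]
By Set Induction, these terms are total and well typed. We claim that for all $y$ and $c$,
\[
|\pi|^p_{E(y,c)}\to|\varphi|^{f_y(S(y))}_c(y).
\]
Assume the antecedent, and put $c'=g_y(S(y),c)$. By the inductive hypothesis and monotonicity, $|\varphi|^{S(y)}_{c'}(z)$ holds for every $z\in y$. The first member of $E(y,c)$ now gives the conclusion. So $S$ is a witness for $\forall y\,\varphi$, and we respond to $e$ with $\bigcup_{\la b,c\ra\in e}\bigcup_{y\in b}E(y,c)$.
\end{proof}

\begin{theorem}\label{thm:cons}
Every $\Pi^0_1$ theorem of $\Sm$ is a theorem of $\B$, and every $\Pi^0_1$ theorem of $\Sm^+$ is a theorem of $\B^+$.
\end{theorem}

\begin{proof}
Write the sentence as $\forall x\,\theta(x)$, where the bounded formula $\theta(x)$ does not contain $j$ and says that $x$ is not a finite computation of a counterexample. By Lemmas \ref{lem:logic} and \ref{lem:axioms}, $\theta(x)$ is valid, with some demand $D$.

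Argue in $\B$ or $\B^+$, and fix $x$. The demand $D(\{x\},\varnothing,c_\theta)$ is a $\Sigma$-definable function $\Gamma$ of the parameter $T$. Theorem \ref{thm:closed} gives $T$ with $\Gamma(T)\subseteq T$. Validity at this $T$ and Lemma \ref{lem:matrix}(3) yield $\theta^*(x)$. On hereditarily finite sets, bounded formulas are decidable and $\approx$ is equality. So $\theta(x)$ holds for all hereditarily finite $x$, as required.
\end{proof}

\section{Consistency strength: lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:equi}
The theories $\B^+$, $\CZFR_\Sigma$, $\Sm^+$ and $\KPR$ prove the same $\Pi^0_1$ sentences.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:incl}, every $\Pi^0_1$ theorem of $\B^+$ is provable in $\CZFR_\Sigma$ and in $\KPR$. Every $\Pi^0_1$ theorem of either of these is provable in $\Sm^+$. Theorem \ref{thm:cons} closes the circle.
\end{proof}

Although $\KPR$ has little Collection, it produces models of full $\ZF$. The argument is a local version of the proof, due to Goldberg, that a Reinhardt cardinal implies that every set has a sharp; see \cite{SchIter}. Let $\kappa=\crit j$ and $\lambda=\sup_nj^n(\kappa)$. This ordinal exists by $\Sigma$-recursion, and $j(\lambda)=\lambda$.

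\begin{theorem}[$\KPR$]\label{thm:ZFmodel}
Let $\gamma\ge\lambda$ be a limit ordinal with $j(\gamma)=\gamma$. Then $V_\gamma$ is a rank-initial segment of a well-founded model of $\ZF$.
\end{theorem}

\begin{proof}
Let $\Theta(A)$ be the least non-zero ordinal which is not a surjective image of $A$. Put
\[
X=V_\gamma,\qquad\eta=\Theta(V_{\gamma+\kappa}),\qquad\theta=\Theta(V_{\gamma+\lambda}),\qquad N=L_\theta(X).
\]
In $\KPR$, $\eta$ and $\theta$ need not exist as von Neumann ordinals. We represent $\Theta(A)$ by the well-ordering of the isomorphism types of prewellorderings of $A$. We represent $N$ by the well-founded extensional structure of terms built along $\theta$, as in \cite{Mathias}. All objects below then lie in $V_{\gamma+\lambda+\omega}$, a model of Zermelo set theory on which $j$ is elementary. We suppress this coding. Note that $j$ fixes $X$, $\theta$ and $N$, and that $j(\eta)=\Theta(V_{\gamma+j(\kappa)})<\theta$.

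Let $Y$ be the set of elements definable in $N$ from parameters in $X\cup\{X\}\cup j[\theta]$. There is a surjection $\Phi\colon\theta\times X\to N$ definable in $N$ from $X$. If an existential statement with parameters in $Y$ has a witness $\Phi(\xi,x)$, then we may keep $x$ and minimize $\xi$. Hence $Y\prec N$.

We claim that $j(\eta)\not\subseteq Y$. Suppose that $y<j(\eta)$ is defined by $\varphi$ from $x\in X$, $X$ and $j(\vec\xi)$. Define $f\colon X\to\eta$ as follows: $f(x')$ is the ordinal below $\eta$ defined by $\varphi$ from $x'$, $X$ and $\vec\xi$ if there is one, and is $0$ otherwise. Then $y=j(f)(x)$. So
\[
Y\cap j(\eta)\subseteq\{j(f)(x)\mid f\colon X\to\eta,\ x\in X\}.
\]
Since $\eta$ is a surjective image of $V_{\gamma+\kappa+1}$, the right side is a surjective image of $V_{\gamma+\kappa+\omega}$. But $j(\eta)$ is not, because $\kappa+\omega<j(\kappa)$. This proves the claim.

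Since $j[\theta]\subseteq Y$, condensation shows that $Y$ collapses to $N$. The inverse of the collapse is an elementary $\pi\colon N\to N$ which fixes $X$ and its elements. By the claim, $\pi$ has a critical point $\mu>\gamma$. Then $\pi$ fixes $L_\mu(X)$ pointwise, and hence fixes every $b\in N$ that is a subset of an element of $L_\mu(X)$. So it also fixes the least $\xi$ with $b\in L_{\xi+1}(X)$, which we call the \emph{level} of $b$. Since $\pi$ moves every ordinal in $[\mu,\pi(\mu))$, no such $b$ has its level in that interval.

We verify that $L_\mu(X)\models\ZF$. Let $a\in L_\mu(X)$.
\begin{itemize}
\item A subset of $a$ definable over $L_\mu(X)$ has level at most $\mu$, hence less than $\mu$. This gives Separation.
\item If the levels of subsets of $a$ were unbounded in $\mu$, then by elementarity they would be unbounded in $\pi(\mu)$, which is impossible. This gives Power Set.
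\item If $f\in N$ maps $a$ to $\mu$, then $\pi(f)=f$ is bounded in $\pi(\mu)$, so $f$ is bounded in $\mu$. Applied to the least levels of witnesses, this gives Collection.
\end{itemize}
The other axioms are immediate.
\end{proof}

\begin{corollary}\label{cor:lower}
$\CZFR_\Sigma$, and hence $\CZFR$, proves the consistency of $\ZF$ with an elementary embedding $V_{\lambda+\lambda}\to V_{\lambda+\lambda}$ whose critical sequence has supremum $\lambda$.
\end{corollary}

\begin{proof}
In $\KPR$, apply Theorem \ref{thm:ZFmodel} with $\gamma=\lambda+\lambda+\omega$. The resulting model contains $j\res V_{\lambda+\lambda}$. Consistency statements are $\Pi^0_1$, so Theorem \ref{thm:equi} applies.
\end{proof}

The same proof works with $\lambda\cdot\lambda$, or the ordinal power $\lambda^\lambda$, in place of $\lambda+\lambda$. We also obtain a bound for the critical sets of \cite{JM}, which are inaccessible critical points of embeddings $j\colon V\to M$.

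\begin{corollary}\label{cor:critical}
$\CZF$ with a critical set proves the consistency of Zermelo set theory with a measurable cardinal.
\end{corollary}

\begin{proof}
Since $M$ is transitive, $j$ is $\Delta_0$-elementary as a map into $V$, so the theory contains $\B$. By Lemma \ref{lem:incl}(3) and Theorem \ref{thm:cons}, it suffices to prove the statement in $\KPP_j$ with a non-trivial $\Delta_0$-elementary $j$. There, let $\kappa$ be the least moved ordinal. Then $\{A\subseteq\kappa\mid\kappa\in j(A)\}$ is a set, and is a non-principal $\kappa$-complete ultrafilter. So $V_{\kappa+\omega}$ is the required model.
\end{proof}

\section{Consistency strength: upper bounds}\label{sec:upper}

We now work in $\ZF$. With Full Separation in the background, we can dispense with challenges and demands. What remains is a form of bounded modified realizability \cite{FN}, with ordinals as bounds.

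\subsection{Realizability with ordinal bounds}
Let $\delta$ be a limit ordinal. Let $j\colon V_\delta\to V_\delta$ be $\Delta_0$-elementary, with $j(\PP(x))=\PP(j(x))$ for all $x$. Let $\mathbb A$ be a transitive set of height $\delta$ which is admissible in the language with a list $\mathcal O$ of operations. We interpret the terms and types of Section \ref{sec:rec} in $\mathbb A$, except that $\bb$ now denotes $\delta$.

\begin{definition}\label{def:frame}
A set $\mathcal A\subseteq\mathbb A$ is \emph{adequate} if the following hold, where $\mathcal B=\mathcal A\cap\delta$.
\begin{enumerate}
\item $\mathcal A$ contains the value of every term with parameters in $\mathcal A$, whenever that value is defined.
\item For some $\beta\in\mathcal B$, the set $V_\beta$ contains $\omega$ and a set moved by $j$.
\item There are $J,G\in\mathcal O$ mapping $\delta$ to $\delta$ such that, for all $\beta\in\mathcal B$, we have $j[V_\beta]\subseteq V_{J(\beta)}$, and $\mathcal B\cap G(\beta)$ has order type at least $\beta$.
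\end{enumerate}
\end{definition}

Assign witness types as in Section \ref{sec:FI}, but let the type of $\varphi\to\psi$ be just $W_\varphi\to W_\psi$. A \emph{realizer} is an element of $\mathcal A$ of the appropriate type. An atomic formula is realized if and only if it is true, and
\begin{align*}
\la u,v\ra\Vdash\varphi\land\psi&\iff u\Vdash\varphi\text{ and }v\Vdash\psi,\\
\la u,v\ra\Vdash\varphi\lor\psi&\iff u\Vdash\varphi\text{ or }v\Vdash\psi,\\
f\Vdash\varphi\to\psi&\iff fu\Vdash\psi\text{ for every realizer }u\Vdash\varphi,\\
u\Vdash\forall y\in t\,\varphi&\iff u\Vdash\varphi(y)\text{ for all }y\in t,\\
u\Vdash\exists y\in t\,\varphi&\iff u\Vdash\varphi(y)\text{ for some }y\in t,\\
f\Vdash\forall y\,\varphi&\iff f\beta\Vdash\varphi(y)\text{ for all }\beta\in\mathcal B\text{ and }y\in V_\beta,\\
\la\beta,u\ra\Vdash\exists y\,\varphi&\iff u\Vdash\varphi(y)\text{ for some }y\in V_\beta.
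\end{align*}
This relation is upward closed under $\sqsubseteq$ among realizers. A sequent $\varphi\vdash\psi$ is \emph{realized} if there is $f\in\mathcal A$ of type $\bb\times W_\varphi\to W_\psi$ such that $f(\beta,u)\Vdash\psi(\vec x)$ whenever $\beta\in\mathcal B$, $\vec x\in V_\beta$ and $u\Vdash\varphi(\vec x)$. Clearly $\top\vdash\bot$ is not realized.

\begin{lemma}\label{lem:real}
If $\mathcal A$ is adequate, then the realized sequents are closed under intuitionistic logic, and include all axioms of $\Sm^+$ other than $\MP$.
\end{lemma}

\begin{proof}
For the logical rules, use the witnesses from Lemma \ref{lem:logic} with the responses deleted. The bound $j(a)$ is replaced by $J(\beta)$, and $\beta$ also bounds the elements of any $x\in V_\beta$. As in Lemma \ref{lem:matrix}(3), a bounded formula has a fixed realizer if it is true, and no realizer if it is false. This handles the bounded axioms.

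For Pairing, Union, Bounded Separation and Power Set, use the bound $\beta+1$. The same bound works for (C), with $z=\PP(x)$. For Infinity and non-triviality, use Definition \ref{def:frame}(2).

For Strong Collection, suppose that $\la\beta,u\ra\Vdash\forall x\in z\,\exists y\,\varphi$. The set
\[
w=\{y\in V_\beta\mid\exists x\in z\ (u\Vdash\varphi(x,y))\}
\]
lies in $V_{\beta+1}$, so $\la\beta+1,\la u,u\ra\ra$ realizes the conclusion.

For Set Induction, let $p$ realize $\forall y\,(\forall z\in y\,\varphi(z)\to\varphi(y))$. Fix $\beta\in\mathcal B$ and put $f=p\beta$. Define $S(\eta)=\bigsqcup_{\xi<\eta}f(S(\xi))$ by recursion. By admissibility, $S(\eta)$ is defined and well typed for every $\eta<\delta$. It belongs to $\mathcal A$ when $\eta\in\mathcal B$.

Let $\eta_\alpha$ be the $\alpha$th element of $\mathcal B$. We claim that $f(S(\eta_\alpha))\Vdash\varphi(y)$ for every $y$ of rank $\alpha<\beta$. Indeed, by induction, each $z\in y$ has $\varphi(z)$ realized by $f(S(\eta_{\alpha'}))\sqsubseteq S(\eta_\alpha)$ for some $\alpha'<\alpha$. So $S(\eta_\alpha)\Vdash\forall z\in y\,\varphi(z)$, and we apply $f$. Since $\eta_\alpha<G(\beta)$ for all $\alpha<\beta$, it follows that $S(G(\beta))\Vdash\varphi(y)$ for all $y\in V_\beta$. This realizer is given by a term in $p$ and $\beta$.
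\end{proof}

\subsection{Two adequate sets}
Successor cardinals may be singular in $\ZF$, so we pass to an inner model to find a regular one.

\begin{lemma}\label{lem:HOD}
Let $\beta$ be an infinite ordinal, and let $\nu\ge\beta^+$ be a limit ordinal. Let $j\colon V_\nu\to V_\nu$ be elementary with $j(\beta)=\beta$. Then there is an inner model $N$ of $\ZFC$ such that, for $\rho=(\beta^+)^N$, we have $j[\rho]\subseteq\rho$ and $j\res\rho\in N$. Moreover, the fixed points of $j$ below $\rho$ have order type $\rho$.
\end{lemma}

\begin{proof}
Let $k=j\res\PP(\beta\times\beta)$. Let $N$ be the class of sets hereditarily definable from ordinals and $k$. Given $\alpha<\rho$, take a well-ordering $R\in N$ of a subset of $\beta$ with order type $\alpha$. Then $k(R)$ is a well-ordering of a subset of $\beta$, it belongs to $N$, and its order type is $j(\alpha)$. So $j(\alpha)<\rho$. This also defines $j\res\rho$ from $k$, so $j\res\rho\in N$. Since $\rho$ is regular in $N$, the fixed point $\sup_nj^n(\alpha)$ is below $\rho$ for each $\alpha<\rho$. The fixed points below $\rho$ thus form an unbounded subset of $\rho$ in $N$.
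\end{proof}

\begin{theorem}[$\ZF$]\label{thm:plus}
Suppose that $\lambda$ is a cardinal and $j\colon V_{\lambda^+}\to V_{\lambda^+}$ is elementary with $\crit j<\lambda$. Then $\CZFR_\Sigma$ and $\KPR$ are consistent.
\end{theorem}

\begin{proof}
As $\lambda$ is the largest cardinal of $V_{\lambda^+}$, we have $j(\lambda)=\lambda$. Apply Lemma \ref{lem:HOD} with $\beta=\lambda$. Put $\delta=\rho$ and $\mathcal A=\mathbb A=H(\rho)^N$. Let $J$ be $j\res\rho$, extended by $\varnothing$ off the ordinals, and let $G$ be the identity. Since $\rho$ is regular in $N$ and $J\in N$, the set $\mathbb A$ is admissible with respect to $J$. So $\mathcal A$ is adequate for $j\res V_\rho$.

All the structures involved are sets, so Lemma \ref{lem:real} holds uniformly for all formal proofs. By Lemma \ref{lem:incl}(2), $\CZFR_\Sigma$ is consistent. The proof of Theorem \ref{thm:equi} is an effective transformation of proofs, so $\KPR$ is consistent as well.
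\end{proof}

For full elementarity, we let the realizers use the next sufficiently correct ordinal. There is no reason for the resulting structure to be admissible with respect to $j$. We avoid this difficulty by using only realizers that $j$ fixes.

\begin{theorem}\label{thm:RB}
If $\ZF$ with a rank Berkeley cardinal is consistent, then so is $\CZFR$. This remains true when we add to $\CZFR$ Power Set and excluded middle for all formulas without $j$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a finite set of formulas without $j$, closed under subformulas. We prove from a rank Berkeley cardinal that the theory is consistent when elementarity and excluded middle are restricted to $\Phi$. This suffices, since any proof of a contradiction uses only finitely many instances.

Let $\lambda$ be the least rank Berkeley cardinal. Let $F(\alpha)$ be the least $\alpha'>\alpha$ such that $V_{\alpha'}$ reflects $\Phi$. Let $G(\alpha)=\max(\alpha,\omega)^+$, and let $J$ be the identity. Put these operations into $\mathcal O$. By reflection, choose a limit ordinal $\delta>\lambda$ such that $V_\delta$ reflects $\Phi$, defines $\lambda$, $F$ and $G$ correctly, and is admissible with respect to $\mathcal O$. Take an elementary $j\colon V_\delta\to V_\delta$ with $\crit j<\lambda$. Then $j(\lambda)=\lambda$.

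Let $\mathbb A=V_\delta$ and $\mathcal A=\{x\in V_\delta\mid j(x)=x\}$. Evaluation of terms is definable in $V_\delta$ without parameters, so $\mathcal A$ satisfies Definition \ref{def:frame}(1). The ordinal $\lambda$ witnesses (2). For $\beta\in\mathcal B$ we have $j[V_\beta]\subseteq V_\beta$, and Lemma \ref{lem:HOD} gives at least $\beta$ fixed points below $G(\beta)$. So $\mathcal A$ is adequate.

We claim that each $\varphi\in\Phi$ has a term $t_\varphi$ such that, for all $\beta\in\mathcal B$ and $\vec x\in V_\beta$:
\begin{itemize}
\item if $\varphi(\vec x)$ is true, then $t_\varphi\beta\Vdash\varphi(\vec x)$; and
\item if $\varphi(\vec x)$ has any realizer, then it is true.
\end{itemize}
We use induction on $\varphi$. Conjunctions and disjunctions are handled by pairing, and bounded quantifiers leave the term unchanged. For $\psi\to\chi$, use the constant function with value $t_\chi\beta$. For $\exists y\,\psi$, use $\la F(\beta),t_\psi(F(\beta))\ra$. For $\forall y\,\psi$, use $\boldsymbol\lambda\beta'.t_\psi(\beta\cup\beta')$. In the last case, the second assertion holds because a false instance has a counterexample in $V_{F(\beta)}$, and $F(\beta)\in\mathcal B$. In the other cases it follows directly from the inductive hypothesis.

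By the claim, $\varphi\lor\lnot\varphi$ is realized for each $\varphi\in\Phi$. The truth values of $\varphi(\vec x)$ and $\varphi(j(\vec x))$ agree, because $j$ is elementary and $V_\delta$ reflects $\Phi$. So both directions of elementarity are realized by the constant function with value $t_\varphi\beta$. Lemmas \ref{lem:real} and \ref{lem:incl}(2) supply the remaining axioms.
\end{proof}

\section{Future works and Questions}\label{sec:q}

The interpretation in Section \ref{sec:FI} does not give full elementarity by the argument we used for bounded formulas. The matrix of an implication is a conjunction indexed by a set $e$ of challenges. Applying $j$ turns it into a conjunction indexed by $j(e)$, whereas one would need $j[e]$. In Theorem \ref{thm:RB} we avoided this by deciding the relevant formulas, at the price of using reflection in $\ZF$.

\begin{question}
Is $\CZFR$ equiconsistent with $\ZF$ plus a rank Berkeley cardinal? Or does its consistency follow from an embedding $V_\alpha\to V_\alpha$ for some modest $\alpha$, as that of $\CZFR_\Sigma$ does?
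\end{question}

The corresponding gap for critical sets now lies between Zermelo set theory and $\ZFC$, each with a measurable cardinal.

\begin{question}
Does $\ZFC$ with a measurable cardinal prove the consistency of $\CZF$ with a critical set?
\end{question}

Finally, the models in Corollary \ref{cor:lower} have embeddings far beyond $V_{\lambda+3}$, but we do not know that they satisfy the form of $\mathsf{DC}$ used in Goldberg's theorem.

\begin{question}
Does $\CZFR_\Sigma$ prove the consistency of $\ZFC+\mathsf I_0$?
\end{question}

\end{document}
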